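# The depth of ultraproducts: a ZFC bound, and an example from a supercompact cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** If there is a supercompact cardinal, then some ultraproduct of Boolean algebras has depth larger than the ultraproduct of the depths. No forcing is involved. In ZFC, and without assumptions on cardinal arithmetic, the excess is at most one cardinal whenever the ultrafilter is regular or countably complete, or the depths are at least the size of the index set. The corresponding reflection property for indiscernible sequences characterizes the dependent theories.

## §0 Introduction

Let $D$ be an ultrafilter on $\kappa$ and let $B_i$, for $i<\kappa$, be infinite Boolean algebras. Put
$$B=\prod_{i<\kappa}B_i/D,\qquad \lambda_i=\mathrm{Depth}(B_i),\qquad \mu=\Big|\prod_{i<\kappa}\lambda_i/D\Big|,$$
where Depth is the supremum of the cardinalities of well-ordered subsets. Problem 12 of Monk [Mo96] asks whether ZFC provides an example with $\mathrm{Depth}(B)>\mu$.

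Such an example was announced in the first version of Shelah [Sh:853]. The elements constructed there are pairwise comparable but need not increase, so that argument applies to Length. The problem is listed as open in [GaSh:974].

Examples follow from square principles [Sh:652, §5]. Large cardinals have been used in the opposite direction: the published version of [Sh:853] excludes examples above a compact cardinal when the index set is smaller than that cardinal. We show that a large cardinal also produces examples.

**0.1 Theorem.** If there is a supercompact cardinal, then there are examples with $\mathrm{Depth}(B)=\mu^+$ for arbitrarily large $\mu$. Under GCH, a measurable cardinal suffices for an example.

On the size of the gap, Garti and Shelah [GaSh:878], [GaSh:911] proved that $\mathrm{Depth}(B)\le\lambda^+$ if $\lambda=\lambda^\kappa$ bounds all the $\lambda_i$. We remove the cardinal arithmetic and locate the possible jump.

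**0.2 Theorem (ZFC).** Always $\mathrm{Depth}(B)\le|\kappa^\kappa/D|+\mu^+$. Suppose that $D$ is regular, or $D$ is $\aleph_1$-complete, or $\lambda_i\ge\kappa$ for all $i$. Then $\mathrm{Depth}(B)\le\mu^+$, and equality implies that $\mathrm{cf}(\prod\lambda_i^+/D)=\mu^+$ and that almost every $B_i$ has increasing sequences of all lengths below $\lambda_i^+$.

This proves, for regular ultrafilters and in some further cases, the conjecture that closes the arXiv version of [GaSh:911]; see 1.4.

One can ask in any first order theory whether a long homogeneous sequence in an ultraproduct forces long homogeneous sequences in the factors.

**0.3 Theorem (ZFC).** A complete theory is dependent if and only if long indiscernible sequences in ultraproducts of its models reflect to almost every factor, in every shorter length. The exact statement is 3.2.

We do not obtain an example for Monk's problem from ZFC alone.

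*Conventions.* Increasing and decreasing are meant strictly, unless we say "weakly". Almost all means modulo $D$. The cardinal $\kappa$ is infinite. We take ultrafilters on $\kappa$ to be uniform, so $|\kappa^\kappa/D|\ge\kappa^+$ by diagonalization.

## §1 The bound in ZFC

The first claim uses a ramification in the manner of Erdős and Rado, ordered as in the Kleene–Brouwer ordering.

**1.1 Claim.** Assume

(a) $P_i$ is a partial order with no increasing sequence of length $\varepsilon_i$, for $i<\kappa$;

(b) $\nu$ is regular and $\prod P_i/D$ has an increasing $\nu$-sequence.

*Then* at least one of the following holds:

($\alpha$) $L=\prod\varepsilon_i/D$ has an increasing $\nu$-sequence;

($\beta$) there is a $<_D$-decreasing $\nu$-sequence of functions from $\kappa$ to the ordinals.

*Proof.* Let the given sequence consist of $a_\beta=\langle a^i_\beta:i<\kappa\rangle/D$ for $\beta<\nu$. Define $\eta^i_\beta:\varepsilon_i\to\nu+1$ by recursion. If the value $\nu$ has appeared before $\xi$, put $\eta^i_\beta(\xi)=\nu$. Otherwise call $\gamma<\nu$ a *candidate for $\beta$ at $\xi$* when
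$$a^i_\gamma\le a^i_\beta\quad\text{and}\quad a^i_{\eta^i_\beta(\zeta)}<a^i_\gamma\ \text{ for all }\zeta<\xi.$$
Let $\eta^i_\beta(\xi)$ be the least candidate, or $\nu$ if there is none. By (a), the value $\nu$ does appear.

$\circledast_1$ If $a^i_\beta<a^i_{\beta'}$, then $\eta^i_{\beta'}<_{\rm lex}\eta^i_\beta$.

[Why? Let $\xi_0$ be least with $\eta^i_\beta(\xi_0)=\nu$. If $\xi\le\xi_0$ and the two sequences agree below $\xi$, every candidate for $\beta$ at $\xi$ is a candidate for $\beta'$. Hence $\eta^i_{\beta'}(\xi)\le\eta^i_\beta(\xi)$. If they agree below $\xi_0$, then $\beta'$ is a candidate for itself at $\xi_0$, so the inequality there is strict.]

For $\beta<\beta'$, let $d(\beta,\beta')\in L$ be the class of the function sending $i$ to the first place where $\eta^i_\beta$ and $\eta^i_{\beta'}$ differ. By $\circledast_1$ this function is defined almost everywhere, and

$\circledast_2$ $d(\beta,\beta'')=\min\{d(\beta,\beta'),d(\beta',\beta'')\}$ for $\beta<\beta'<\beta''$.

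Thus $d(\beta,\beta')$ is weakly decreasing in $\beta'$. If for some $\beta$ it is not eventually constant, the regularity of $\nu$ gives ($\beta$). So suppose that it has an eventual value $t_\beta$ for each $\beta$. By $\circledast_2$, the sequence $\langle t_\beta:\beta<\nu\rangle$ is weakly increasing. If it is not eventually constant, we get ($\alpha$).

In the remaining case let $t/D$ be its eventual value. Choose by recursion an unbounded $H\subseteq\nu$ such that $d(\beta,\beta')=t/D$ for all $\beta<\beta'$ in $H$. By $\circledast_1$, the functions $i\mapsto\eta^i_\beta(t(i))$, for $\beta\in H$, witness ($\beta$). $\square_{1.1}$

The next proof adapts the usual argument for least upper bounds in pcf theory [Sh:g].

**1.2 Claim.** Clause ($\beta$) of 1.1 fails if $D$ is $\aleph_1$-complete, and also if $\nu=\mathrm{cf}(\nu)>|\kappa^\kappa/D|$.

*Proof.* In the first case the ultrapower of the ordinals is well founded. In the second case $\nu>\kappa^+$. Suppose that $\langle f_\alpha:\alpha<\nu\rangle$ is $<_D$-decreasing, and let $\theta$ be above all values of these functions.

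We choose $\alpha_\zeta<\nu$ by recursion on $\zeta<\kappa^+$. At stage $\zeta$ put
$$S^\zeta_i=\{\theta\}\cup\{f_{\alpha_\xi}(i):\xi<\zeta\},\qquad g^\zeta_\alpha(i)=\min\big(S^\zeta_i\setminus f_\alpha(i)\big).$$
The sequence $\langle g^\zeta_\alpha/D:\alpha<\nu\rangle$ is weakly decreasing and lies in a set of size at most $|\kappa^\kappa/D|<\nu$. So it is constant from some $\alpha'$ on. Let $\alpha_\zeta=\alpha'+1$. For every $\alpha\ge\alpha_\zeta$ we then have
$$g^{\zeta+1}_\alpha\le_D f_{\alpha_\zeta}<_D f_{\alpha'}\le g^\zeta_{\alpha'}=_D g^\zeta_\alpha .$$

Fix $\alpha<\nu$ above all the $\alpha_\zeta$. For each $\zeta<\kappa^+$ there is $i$ with $g^{\zeta+1}_\alpha(i)<g^\zeta_\alpha(i)$. But for fixed $i$ the ordinals $g^\zeta_\alpha(i)$ weakly decrease with $\zeta$, so each $i$ serves only finitely many $\zeta$. This is a contradiction. $\square_{1.2}$

**1.3 Conclusion.** Let $\varepsilon_i$ be the least ordinal which is not the length of an increasing sequence in $B_i$, and let $L=\prod\varepsilon_i/D$.

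1) Let $\nu\ne\mathrm{cf}(L)$ be regular. Assume that $\nu>|\kappa^\kappa/D|$ or that $D$ is $\aleph_1$-complete. Then $B$ has an increasing $\nu$-sequence if and only if $L$ has one.

2) Theorem 0.2 holds.

*Proof.* 1) One direction follows from 1.1 and 1.2. For the other, an increasing $\nu$-sequence in $L$ is not cofinal, so it lies below some $t/D\in L$. Each $t(i)$ embeds into $B_i$. Hence $\prod t(i)/D$ embeds into $B$.

2) Since $\varepsilon_i\le\lambda_i^+$, each member of $L$ has at most $\mu$ predecessors. So $L$ has no increasing sequence of length greater than $\mu^+$. Now 1.1 and 1.2 give $\mathrm{Depth}(B)\le|\kappa^\kappa/D|+\mu^+$.

If all $\lambda_i\ge\kappa$, then $\mu\ge|\kappa^\kappa/D|$. The same holds for regular $D$, because then $|\theta^\kappa/D|=\theta^\kappa$ for every infinite $\theta$ [CK, §4.3]. Therefore, in each of the three cases, 1.2 applies to every regular $\nu>\mu$, and $\mathrm{Depth}(B)\le\mu^+$.

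If equality holds, $L$ has an increasing $\mu^+$-sequence, which must be cofinal. In particular $|L|>\mu$, so $\varepsilon_i=\lambda_i^+$ for almost all $i$. $\square_{1.3}$

Garti and Shelah conjectured that $\mathrm{Depth}(B)\le\mu$ when $\lim_D\lambda_i$ has countable cofinality and exceeds $\kappa+2^{\aleph_0}$. They proved this in the constructible universe.

**1.4 Conclusion.** Assume

(a) $\kappa<\lambda$ and $\mathrm{cf}(\lambda)=\aleph_0$;

(b) $\lambda_i\le\lambda$ for all $i$, and each $\theta<\lambda$ is below almost all $\lambda_i$;

(c) $D$ is not $\aleph_1$-complete;

(d) $D$ is regular, or $\lambda_i=\lambda$ for almost all $i$, or $\mathrm{pp}_\kappa(\lambda)\le\lambda^{\aleph_0}$.

*Then* $\mathrm{Depth}(B)\le\mu$.

*Proof.* Almost all $\lambda_i$ exceed $\kappa$. So by 0.2 it suffices to show that $\mathrm{cf}(\prod\lambda_i^+/D)\le\mu$. By (c) and Keisler's theorem [Ke] we have $\mu=\mu^{\aleph_0}$. Since $\mu\ge\lambda$, this gives $\mu\ge\lambda^{\aleph_0}\ge\lambda^+$.

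If $\lambda_i=\lambda$ almost everywhere, then $|\prod\lambda_i^+/D|\le\lambda^+\cdot|\lambda^\kappa/D|=\mu$.

Otherwise $\lambda_i<\lambda$ almost everywhere, and the cofinality in question is at most $\mathrm{pp}_\kappa(\lambda)\le\lambda^\kappa$. This settles the third case of (d). If $D$ is regular, then $\theta^\kappa\le\mu$ for all $\theta<\lambda$, and so $\lambda^\kappa\le\mu^{\aleph_0}=\mu$. $\square_{1.4}$

## §2 On Problem 12 of [Mo96], with a supercompact cardinal

We shall find a tree which has a cofinal branch in $V$ but none in an ultrapower of $V$. The following claim converts it into a Boolean algebra.

**2.1 Claim.** Assume

(a) $\rho$ is infinite and $T$ is a tree in which each set $T_{\le t}=\{s:s\le t\}$ has size at most $\rho$;

(b) $T$ has no chain of size $\rho^+$.

*Then* the subalgebra of $\mathcal P(T)$ generated by the sets $T_{\le t}$ has depth at most $\rho$.

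*Proof.* Call a set small if finitely many sets $T_{\le t}$ cover it. Every member of the algebra is small or has small complement. Suppose that $\langle b_\alpha:\alpha<\rho^+\rangle$ is increasing. Each $b_\alpha$ has a complement of size at least $\rho^+$, so each $b_\alpha$ is small.

For some $n$, unboundedly many $b_\alpha$ are covered by $n$ chains. Hence $\bigcup_\alpha b_\alpha$ contains no $n+1$ pairwise incomparable nodes. This union has size at least $\rho^+$. The Dushnik–Miller relation $\rho^+\to(\rho^+,\omega)^2$ gives a chain of size $\rho^+$, contrary to (b). $\square_{2.1}$

For the rest of this section, $\kappa$ denotes the large cardinal and the index set is $I=[\rho]^{<\kappa}$.

**2.2 Claim.** Assume one of the following:

(a) $\kappa$ is supercompact, and $\rho$ is a strong limit cardinal with $\kappa\le\mathrm{cf}(\rho)<\rho$;

(b) $\rho=\kappa$ is measurable, and $2^\theta=\theta^+$ for every inaccessible $\theta<\kappa$.

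*Then* there are a normal fine ultrafilter $U$ on $I$ and infinite Boolean algebras $B_x$, for $x\in I$, such that

($\alpha$) $|\prod_x\mathrm{Depth}(B_x)/U|=\rho$;

($\beta$) $\mathrm{Depth}(\prod_xB_x/U)=\rho^+$.

*Proof.* We use the standard facts on normal fine ultrafilters in [Ka, §§22, 25]. Note that $|I|=\rho$. Choose a normal fine $U$ on $I$ for which $j_U(\kappa)$ is least, where $j_U:V\to M$ is the ultrapower embedding.

The transitive class $M$ is closed under $\rho$-sequences. So it contains all subsets of $I$ and computes $\rho^+$ correctly. It also agrees with $V$ on which subsets of $I$ are stationary. Moreover, $j_U(\kappa)>\rho$, and $j_U(\kappa)$ is inaccessible in $M$.

$\circledast_1$ $M\models 2^\rho=\rho^+$.

[Why? In case (b) this follows by elementarity, since $\kappa$ is inaccessible in $M$. In case (a) we use Solovay's theorem [So]: $2^\theta=\theta^+$ for every singular strong limit $\theta$ above a strongly compact cardinal. Such $\theta$ include a club of $\rho$, and $M$ computes these powers correctly. Now apply in $M$ Silver's theorem [Si]: GCH holds at a singular cardinal of uncountable cofinality if it holds on a stationary set of smaller cardinals.]

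$\circledast_2$ In $M$ there is no normal fine ultrafilter on $I$.

[Why? This is the familiar minimality argument. Such a $W$ would be a normal fine ultrafilter in $V$ too, by the closure of $M$. The ordinal $j_W(\kappa)$ is the order type of $\kappa^I/W$, and $M$ computes it correctly. In $M$ it has cardinality at most $2^\rho$. Hence $j_W(\kappa)<j_U(\kappa)$, contrary to the choice of $U$.]

By $\circledast_1$ there is an enumeration $\langle X_\alpha:\alpha<\rho^+\rangle\in M$ of $\mathcal P(I)$. For $t\in{}^\alpha2$, where $\alpha\le\rho^+$, let
$$W_t=\{I\}\cup\{X_\beta:t(\beta)=1\}\cup\{I\setminus X_\beta:t(\beta)=0\}.$$
Let $T$ consist of those $t\in{}^{<\rho^+}2$ such that, for every sequence $\langle Y_\xi:\xi<\rho\rangle$ from $W_t$, the set
$$\triangle_\xi Y_\xi=\{x\in I:(\forall\xi\in x)\ x\in Y_\xi\}$$
is stationary. Then $T$ is closed under initial segments. Its definition is absolute between $M$ and $V$, so $T\in M$.

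$\circledast_3$ In $V$, the tree $T$ has a branch of length $\rho^+$.

[Why? Put $b(\alpha)=1$ if and only if $X_\alpha\in U$. The ultrafilter $U$ is closed under diagonal intersections and consists of stationary sets. So all proper initial segments of $b$ are in $T$.]

$\circledast_4$ In $M$, the tree $T$ has no chain of size $\rho^+$.

[Why? The union of such a chain would be some $b\in{}^{\rho^+}2\cap M$. Put $W=W_b$. Since $\rho^+$ is regular, every $\rho$-sequence from $W$ has a stationary diagonal intersection. In particular $W$ contains exactly one set from each complementary pair.

Suppose that $Y_\xi\in W$ for $\xi<\rho$, and that $Z\subseteq I$ includes $\triangle_\xi Y_\xi$ modulo a nonstationary set. Then $Z\in W$, for otherwise adding $I\setminus Z$ to the list would give a nonstationary diagonal intersection. It follows that $W$ contains the clubs and is closed under supersets, diagonal intersections and intersections of fewer than $\kappa$ sets. So $W\in M$ is a normal fine ultrafilter, contrary to $\circledast_2$.]

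In $M$, let $A$ be the algebra generated by the sets $T_{\le t}$. By $\circledast_4$ and 2.1, $M\models\mathrm{Depth}(A)\le\rho$. Equality holds because $T$ has nodes of length $\rho$.

Let $\langle B_x:x\in I\rangle$ represent $A$, with each $B_x$ an infinite Boolean algebra. By Łoś's theorem, $x\mapsto\mathrm{Depth}(B_x)$ represents $\rho$. So $\prod_x\mathrm{Depth}(B_x)/U$ has order type $\rho$, which gives ($\alpha$).

Finally, $\prod_xB_x/U$ is isomorphic to $A$. By $\circledast_3$, in $V$ this algebra has an increasing sequence of length $\rho^+$. Together with 0.2 this gives ($\beta$). $\square_{2.2}$

Theorem 0.1 follows.

**2.3 Remark.** The ultrafilter can also be taken $\aleph_1$-incomplete. Compose the ultraproduct in 2.2 with an ultrapower by a nonprincipal ultrafilter on $\omega$. The increasing $\rho^+$-sequence remains, and the ultraproduct of the depths has size $\rho^{\aleph_0}=\rho$.

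## §3 On dependent theories

By 1.1 and 1.2, a long increasing sequence in an ultraproduct of partial orders forces long increasing sequences in the factors. We now determine the theories in which all formulas behave in this way on indiscernible sequences. Variables and elements may be finite tuples.

**3.1 Definition.** A complete theory $T$ *reflects at* $(\nu,\kappa)$ when the following holds. Assume

(a) $M_i\models T$ for $i<\kappa$, $D$ is an ultrafilter on $\kappa$, and $M=\prod M_i/D$;

(b) the elements $a_\alpha=\langle a^i_\alpha:i<\kappa\rangle/D$, for $\alpha<\nu$, form an indiscernible sequence in $M$;

(c) $\varphi(x_0,\dots,x_{n-1})$ holds of its increasing $n$-tuples.

Then for almost all $i$, for every $\varepsilon<\nu$, there is $H\subseteq\nu$ of order type $\varepsilon$ such that
$$M_i\models\varphi[a^i_{\alpha_0},\dots,a^i_{\alpha_{n-1}}]\quad\text{whenever }\alpha_0<\dots<\alpha_{n-1}\text{ are in }H.$$
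We call such an $H$ *homogeneous at $i$*.

**3.2 Theorem.** For a complete theory $T$ the following are equivalent:

(A) $T$ is dependent;

(B) $T$ reflects at $(\nu,\kappa)$ whenever $\nu$ is regular and $|\alpha|^\kappa<\nu$ for all $\alpha<\nu$;

(C) $T$ reflects at $((2^{\aleph_0})^+,\aleph_0)$.

*Proof.* Clearly (B) implies (C).

*(A) implies (B).* Assume (a)–(c) of 3.1. Given $r\le n$ and a tuple $\bar g$ of functions $g_0,\dots,g_{r-1}:\kappa\to\nu$, put $b_l=\langle a^i_{g_l(i)}:i<\kappa\rangle/D$.

$\circledast_1$ There is $\beta(\bar g)<\nu$ such that the truth value in $M$ of
$$\varphi(b_0,\dots,b_{r-1},a_{\beta_r},\dots,a_{\beta_{n-1}})$$
is the same for all $\beta(\bar g)\le\beta_r<\dots<\beta_{n-1}<\nu$.

[Why? Otherwise choose $\omega$ successive blocks of indices on which the truth value alternates. The corresponding tuples form an indiscernible sequence. In a dependent theory no formula with parameters alternates infinitely often on an indiscernible sequence [Sim, Lemma 2.7].]

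Let $S$ be the set of $\delta<\nu$ of cofinality $\kappa^+$ such that $\beta(\bar g)<\delta$ whenever all the $g_l$ map into $\delta$. The assumptions on $\nu$ imply that $S$ is unbounded in $\nu$.

For $\delta\in S$ and $u\in[\delta]^{\le n}$, complete $u$ to an $n$-element set by adding the first $n-|u|$ ordinals $\ge\delta$. Let $t^i_\delta(u)$ be the truth value of $\varphi$ in $M_i$ at the corresponding elements $a^i_\gamma$, listed by increasing index. For $\delta<\delta'$ in $S$, write $\delta<_i\delta'$ when

(i) $t^i_\delta(\emptyset)$ is true;

(ii) $t^i_\delta(u)=t^i_{\delta'}(u)$ for all $u\in[\delta]^{\le n}$;

(iii) $t^i_{\delta'}(u\cup\{\delta\})=t^i_{\delta'}(u)$ for all $u\in[\delta]^{<n}$.

$\circledast_2$ If $\delta<\delta'$ are in $S$, then $\delta<_i\delta'$ for almost all $i$.

[Why? Clause (i) holds almost everywhere by Łoś's theorem. Suppose that (ii) or (iii) fails almost everywhere. Choose counterexamples $u_i$, which we may assume have a fixed size $r$. Let $g_l(i)$ be the $l$-th member of $u_i$, and put $g_l(i)=0$ at the remaining indices. Then $\beta(\bar g)<\delta$, and Łoś's theorem contradicts $\circledast_1$.]

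$\circledast_3$ The relation $<_i$ is a tree order on $S$, and each set $H^i_\delta=\{\gamma\in S:\gamma<_i\delta\}$ is homogeneous at $i$.

[Why? Suppose $\delta<\delta'<_i\delta''$. The functions $t^i_{\delta'}$ and $t^i_{\delta''}$ agree on subsets of $\delta'$, so $\delta<_i\delta'$ if and only if $\delta<_i\delta''$. This proves the first assertion. For $\delta_0<\dots<\delta_{n-1}$ in $H^i_\delta$, repeated use of (iii), followed by (ii), gives
$$t^i_\delta(\{\delta_0,\dots,\delta_{n-1}\})=t^i_\delta(\emptyset)=t^i_{\delta_0}(\emptyset).$$
The last value is true by (i).]

Let $h_\delta(i)$ be the order type of $H^i_\delta$. By $\circledast_2$ and $\circledast_3$, the sequence $\langle h_\delta:\delta\in S\rangle$ is $<_D$-increasing.

If the conclusion of 3.1 failed, then, since $\kappa<\nu=\mathrm{cf}(\nu)$, there would be one $\varepsilon<\nu$ and one $W\in D$ such that $h_\delta(i)<\varepsilon$ for all $i\in W$ and $\delta\in S$. This would give $\nu\le|\varepsilon|^\kappa$, a contradiction.

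*(C) implies (A).* Suppose that $T$ has the independence property. We use the ordered graph indiscernibles of Scow [Sc], which come from the Nešetřil–Rödl theorem. With compactness, they give a formula $\varphi(x,y)$ with the following property. For every linearly ordered graph $G$ there are $N\models T$ and $\langle e_v:v\in G\rangle$ in $N$ such that:

- for $u<v$, $N\models\varphi[e_u,e_v]$ if and only if $u$ and $v$ are adjacent;
- the type of an increasing tuple depends only on the ordered graph it induces.

Let $\theta=2^{\aleph_0}$ and $\nu=\theta^+$. By the Milner–Rado theorem [MiRa], each $\beta<\nu$ is a union of sets $A_{\beta,l}$, for $l<\omega$, with $\mathrm{otp}(A_{\beta,l})\le\theta^l$. Here powers are ordinal powers.

Let $G_k$ be the ordered graph on $\nu$ in which $\alpha<\beta$ are adjacent when $\alpha\in\bigcup_{l\le k}A_{\beta,l}$. The ordinal $\theta^{k+1}$ is indecomposable, so this finite union has order type less than $\theta^{k+1}$. Hence every clique of $G_k$ has order type at most $\theta^{k+1}<\nu$.

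Let $G$ be the ordered disjoint sum of the $G_k$, and take $N$ and $\langle e_v\rangle$ as above. Put $M_k=N$ and $a^k_\alpha=e_{(k,\alpha)}$, and let $D$ be a nonprincipal ultrafilter on $\omega$.

Each finite subset of $\nu$ is a clique of $G_k$ for all large $k$. So $\langle a_\alpha:\alpha<\nu\rangle$ is indiscernible in $N^\omega/D$, and its increasing pairs satisfy $\varphi$. But the sets homogeneous at $k$ are exactly the cliques of $G_k$. Thus (C) fails. $\square_{3.2}$
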